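\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsthm, hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ii}{\mathbf i}
\newcommand{\mm}{\mathbf m}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\hgt}{ht}

\title[Gromov width for arbitrary words]{The Gromov width of Bott-Samelson varieties of arbitrary words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Gromov width of every Bott-Samelson variety with respect to every K\"ahler form. The word need not be reduced and the group may be any Kac-Moody group. The width equals the least area of a minimal curve and the Seshadri constant at a very general point, and it is given by an explicit formula. The same holds for every projective manifold onto which a Bott-Samelson variety maps birationally. We deduce formulas for brick manifolds and Richardson varieties.
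\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a symplectic manifold of dimension $2d$. Its Gromov width $w_G(M,\omega)$ is the supremum of the numbers $\pi R^2$ such that the standard ball of radius $R$ in $\RR^{2d}$ embeds symplectically in $M$. Exact values are known for several families of projective manifolds, among them rational coadjoint orbits \cite{Cas,FLP}, generalized Bott manifolds \cite{HLS} and the toric manifolds of generalized permutohedra \cite{Ito}.

Bonala and Cupit-Foutou \cite{BC1} treated the Bott-Samelson variety of a \emph{reduced} word, for a semisimple group and a \emph{rational} K\"ahler form. They showed that its width is the least area of a minimal curve. Bonala and Singh \cite{BS} extended this to Perrin's smooth generalized Bott-Samelson varieties \cite{Per}, again for reduced decompositions and rational forms. Both papers deduce upper bounds for Seshadri constants.

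In this paper, we remove these hypotheses and show that the bounds for Seshadri constants are attained. The serious restriction is that the word be reduced. For a reduced word, the base point $z_0$ is fixed by a maximal torus and has a dense orbit under a Borel subgroup, so that whatever is computed at $z_0$ holds at a general point. For an arbitrary word, the Borel subgroup need not have a dense orbit. There are then torus-stable curves through $z_0$ whose deformations miss the general point, and the formula of \cite{BC1} can give a negative number (Example~\ref{ex:SL3}).

We prove that $z_0$ nevertheless determines the width. For a generic K\"ahler class, the torus-stable curve of least area through $z_0$ admits no other deformation passing through $z_0$. Its anticanonical degree is at least $2$, and a dimension count then forces it to move in a covering family. This gives the upper bound. For the lower bound, we compute the Seshadri constant at $z_0$ by the method that Biswas, Hanumanthu and Kannan \cite{BHK} used for reduced words.

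We now fix the notation. Let $G$ be the complex Kac-Moody group of a generalized Cartan matrix, as in \cite{Kum}; the reader may think of a simply connected semisimple group. Let $T\subset B$ be the standard maximal torus and Borel subgroup, and $W$ the Weyl group. We write $\alpha_i$, $\alpha_i^\vee$, $s_i$ and $P_i$ for the simple roots, simple coroots, simple reflections and minimal parabolic subgroups. We choose characters $\varpi_i$ of $T$ with $\langle\varpi_i,\alpha_j^\vee\rangle=\delta_{ij}$. Any word $\ii=(i_1,\ldots,i_r)$ with $r\geq1$ defines a Bott-Samelson variety and a base point
$$
Z_\ii=P_{i_1}\times^B\cdots\times^BP_{i_r}/B,\qquad z_0=[\dot s_{i_1},\ldots,\dot s_{i_r}].
$$
The Picard group of $Z_\ii$ has a standard basis $\LL_1,\ldots,\LL_r$, recalled in Section~\ref{sec:BS}. For $\mm\in\RR^r$ we put $\LL_\mm=\sum_km_k\,c_1(\LL_k)$. This class is nef if and only if $\mm\in\RR_{\geq0}^r$, and K\"ahler if and only if $\mm\in\RR_{>0}^r$.

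For $1\leq j\leq k\leq r$, consider the coroot
$$
\gamma_{j,k}=s_{i_k}\cdots s_{i_{j+1}}(\alpha_{i_j}^\vee),\qquad\text{so that}\quad\gamma_{j,j}=\alpha_{i_j}^\vee .
$$
Let $j^+$ be the least $k>j$ such that $\gamma_{j,k}$ is negative, and let $j^+=r+1$ if there is no such $k$. We set
\begin{equation}\label{eq:ell}
\ell_j(\mm)=\sum_{j\leq k<j^+}m_k\langle\varpi_{i_k},\gamma_{j,k}\rangle,
\qquad
\kappa(\mm)=\min_{1\leq j\leq r}\ell_j(\mm).
\end{equation}
In Section~\ref{sec:BS}, we construct smooth rational curves $C_1,\ldots,C_r$ through $z_0$ with $\LL_\mm\cdot C_j=\ell_j(\mm)$.

By a \emph{birational image} of $Z_\ii$ we mean a projective variety $X$ together with a birational morphism $\varphi:Z_\ii\to X$. The basic case is $X=Z_\ii$. Schubert varieties and generalized Bott-Samelson varieties are further examples (Remark~\ref{rem:images}). A nef class on $X$ pulls back to $\LL_\mm$ for a unique $\mm\in\RR^r_{\geq0}$. Below, $\omega([C])$ denotes the area of a curve $C$.

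Section~\ref{sec:upper} contains the upper bound.

\begin{theorem}\label{thm:upper}
Let $\ii$ be any word and $\mm\in\RR_{\geq0}^r$.
\begin{enumerate}
\item There is an index $j$ with $\ell_j(\mm)=\kappa(\mm)$ such that a general point of $Z_\ii$ lies on a rational curve of class $[C_j]$.
\item If $(X,\varphi)$ is a smooth birational image of $Z_\ii$ and $\omega$ is a K\"ahler form on $X$ with $\varphi^*[\omega]=\LL_\mm$, then
$$
w_G(X,\omega)\leq\min\{\omega([C]):C\text{ minimal curve of }X\}\leq\kappa(\mm).
$$
\end{enumerate}
\end{theorem}

For a nef real divisor class $\xi$ on a projective variety $X$, the Seshadri constant at $x\in X$ is
$$
\varepsilon(X,\xi,x)=\inf_{\Gamma\ni x}\frac{\xi\cdot\Gamma}{\mult_x\Gamma},
$$
where $\Gamma$ runs over the irreducible curves through $x$. A \emph{very general} point is a point outside a countable union of proper closed subsets. Section~\ref{sec:lower} contains the lower bound.

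\begin{theorem}\label{thm:lower}
Let $\ii$ be any word and $\mm\in\RR_{\geq0}^r$.
\begin{enumerate}
\item We have $\varepsilon(Z_\ii,\LL_\mm,z_0)=\kappa(\mm)$, and $\varepsilon(Z_\ii,\LL_\mm,z)\geq\kappa(\mm)$ for very general $z$.
\item For $(X,\omega)$ as in Theorem~\ref{thm:upper}(2), we have $w_G(X,\omega)\geq\kappa(\mm)$.
\end{enumerate}
\end{theorem}

The two bounds meet, and we obtain our main result.

\begin{theorem}\label{thm:main}
Let $\ii$ be any word. Let $X$ be $Z_\ii$ or, more generally, any smooth birational image of $Z_\ii$. Let $\omega$ be any K\"ahler form on $X$ and write $\varphi^*[\omega]=\LL_\mm$. Then
\begin{align*}
w_G(X,\omega)&=\min_{1\leq j\leq r}\Big(m_j+\sum_{j<k<j^+}m_k\langle\varpi_{i_k},s_{i_k}\cdots s_{i_{j+1}}(\alpha_{i_j}^\vee)\rangle\Big)\\
&=\min\{\omega([C]):C\text{ minimal curve of }X\}.
\end{align*}
\end{theorem}

The word $\ii$ is reduced exactly when $j^+=r+1$ for all $j$. Thus Theorem~\ref{thm:main} contains the main results of \cite{BC1} and \cite{BS}. For $G=SL_n$, it says that the width is the least area of a bigon in the wiring diagram of $\ii$ (Example~\ref{ex:wiring}). The equality with the least area of a minimal curve fails for general towers of $\PP^1$-bundles (Example~\ref{ex:tower}).

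For Seshadri constants, neither smoothness nor ampleness is needed.

\begin{corollary}\label{cor:Seshadri}
Let $(X,\varphi)$ be a birational image of $Z_\ii$ and $\xi$ a nef class on $X$ with $\varphi^*\xi=\LL_\mm$. Then $\varepsilon(X,\xi,x)=\kappa(\mm)$ for very general $x\in X$.
\end{corollary}

When $\ii$ is not reduced, the natural map $Z_\ii\to G/B$ has general fibers of positive dimension, called brick manifolds. In Section~\ref{sec:brick}, we compute their widths for the classes $\LL_\mm$. This has the following application.

Let $G$ be semisimple and $B^-$ the opposite Borel subgroup. Let $\lambda$ be a real dominant weight and $P\supset B$ the parabolic subgroup whose Weyl group $W_P$ is the stabilizer of $\lambda$. Let $\omega_\lambda$ be the Kirillov-Kostant-Souriau form on $G/P$, normalized so that the Schubert curves have areas $\langle\lambda,\alpha_i^\vee\rangle$. For $v<w$ in the Bruhat order, let
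$$
R_{v,w}=\overline{BwB/B}\cap\overline{B^-vB/B}
$$
be the Richardson variety, and let $\Pi_{v,w}$ be its image in $G/P$.

\begin{theorem}\label{thm:Richardson}
Let $v<w$, with $w$ of minimal length in $wW_P$. For very general $x\in\Pi_{v,w}$,
$$
\varepsilon(\Pi_{v,w},[\omega_\lambda],x)=\min\{\langle\lambda,\gamma\rangle:\gamma\text{ a positive coroot},\ w(\gamma)<0,\ v(\gamma)>0\}.
$$
If $\Pi_{v,w}$ is smooth, this number is also $w_G(\Pi_{v,w},\omega_\lambda)$.
\end{theorem}

The varieties $\Pi_{v,w}$ include the positive-dimensional Richardson varieties of $G/P$ and positroid varieties of Grassmannians; see \cite{KLS}. Those of type $A$ with a dense $T$-orbit are also covered by Ito's toric formula \cite{Ito}.

\section{Bott-Samelson varieties}\label{sec:BS}

We fix a word $\ii$ and write $Z=Z_\ii$. We refer to \cite[Chapter VII]{Kum} for the following basic facts.

The variety $Z$ is smooth and projective of dimension $r$, and $B$ acts on it. For $1\leq k\leq r$, there is a $B$-equivariant morphism
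$$
\pi_k:Z\longrightarrow G/B,\qquad[p_1,\ldots,p_r]\longmapsto p_1\cdots p_kB .
$$
The map $(\pi_1,\ldots,\pi_r)$ identifies the points of $Z$ with \emph{galleries}. These are the sequences $(c_1,\ldots,c_r)$ in $G/B$ such that $c_{k-1}$ and $c_k$ have the same image in $G/P_{i_k}$ for all $k$, where $c_0=B$. Forgetting $c_r,c_{r-1},\ldots$ in turn presents $Z$ as a tower of $\PP^1$-bundles.

For a character $\lambda$ of $T$, let $\LL(\lambda)$ be the equivariant line bundle on $G/B$ whose fiber at $wB$ has weight $-w\lambda$. On Schubert varieties, it is globally generated if $\lambda$ is dominant, and ample if $\lambda$ is regular dominant. The relative tangent bundle of the $k$-th stage of the tower pulls back to $\pi_k^*\LL(\alpha_{i_k})$ on $Z$. We put $\LL_k=\pi_k^*\LL(\varpi_{i_k})$.

The next lemma is due to Lauritzen and Thomsen \cite[Theorem 3.1]{LT} when $G$ is semisimple.

\begin{lemma}\label{lem:nef}
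The $\LL_k$ form a basis of $\mathrm{Pic}(Z)=H^2(Z,\mathbb Z)$. The class $\LL_\mm$ is nef if and only if $\mm\in\RR^r_{\geq0}$, and ample if and only if $\mm\in\RR^r_{>0}$.
\end{lemma}

\begin{proof}
The bundle $\LL_k$ comes from the $k$-th stage and has degree one on its fibers. This gives the first assertion. Each $\LL_k$ is globally generated, hence nef. Given $k$, let $k'$ be the least $l>k$ with $i_l=i_k$, or $r+1$ if there is none. Consider the galleries with $c_k=\cdots=c_{k'-1}\in P_{i_k}/B$ and $c_l=B$ for all other $l$. They form a curve on which $\LL_l$ has degree $\delta_{kl}$. So the nef cone is the closed positive orthant, and the ample cone is its interior.
\end{proof}

We now describe the $T$-stable curves through $z_0$. Put
$$
u_0=1,\qquad u_k=s_{i_1}\cdots s_{i_k},\qquad\beta_k=u_{k-1}(\alpha_{i_k}).
$$
The point $z_0$ is the gallery $(u_1B,\ldots,u_rB)$. The corresponding fiber of the $k$-th stage is $u_{k-1}P_{i_k}/B$, and its tangent line at $u_kB$ has weight $\beta_k$. Hence the weights of $T$ on $T_{z_0}Z$ are the real roots $\beta_1,\ldots,\beta_r$. They may be negative or repeated.

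For a real root $\beta$, let $J_\beta=\{k:\beta_k=\pm\beta\}$. The reflection $s_i$ changes the sign of no root other than $\pm\alpha_i$. Therefore
\begin{equation}\label{eq:sign}
u_{k-1}^{-1}(\beta)\text{ and }u_k^{-1}(\beta)\text{ have opposite signs}\iff k\in J_\beta .
\end{equation}
Since
\begin{equation}\label{eq:gamma}
\gamma_{j,k}=-u_k^{-1}(\beta_j^\vee),
\end{equation}
the index $j^+$ is the successor of $j$ in $J_{\beta_j}\cup\{r+1\}$. In other words, it records the next time at which the gallery $z_0$ crosses the wall of $\beta_j$. A word is reduced if and only if no wall is crossed twice, that is, if and only if $j^+=r+1$ for all $j$.

Let $G_\beta$ be the subgroup generated by the root subgroups $U_\beta$ and $U_{-\beta}$. It is isomorphic to $SL_2$ or $PSL_2$. Let $T_\beta$ be the identity component of $\ker\beta$; it centralizes $G_\beta$. The following reduction to rank one is familiar from the equivariant cohomology of Bott-Samelson varieties; compare \cite{Har}.

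\begin{lemma}\label{lem:fixed}
Suppose that $J_\beta=\{j_1<\cdots<j_n\}$ is not empty, and let $a(k)$ be the number of its elements that are at most $k$. The connected component $Y_\beta$ of $Z^{T_\beta}$ containing $z_0$ consists of the galleries
$$
(g_{a(k)}u_kB)_{1\leq k\leq r},\qquad\text{where }g_0=1\text{ and }g_1,\ldots,g_n\in G_\beta .
$$
The maps $\pi_j$ with $j\in J_\beta$ induce an isomorphism
$$
Y_\beta\simeq\prod_{j\in J_\beta}G_\beta u_jB/B\simeq(\PP^1)^n .
$$
\end{lemma}

\begin{proof}
Put $\dot u_k=\dot s_{i_1}\cdots\dot s_{i_k}$, $h_k=g_{a(k)}\dot u_k$ and $p_k=h_{k-1}^{-1}h_k$. If $k\notin J_\beta$, then $p_k=\dot s_{i_k}$. If $k\in J_\beta$, then $\dot u_{k-1}^{-1}G_\beta\dot u_{k-1}=G_{\alpha_{i_k}}$, so $p_k\in G_{\alpha_{i_k}}\dot s_{i_k}$. In both cases $p_k\in P_{i_k}$. We obtain a morphism $G_\beta^n\to Z$ whose image is the stated set of galleries.

The stabilizer of $u_kB$ in $G_\beta$ is the Borel subgroup containing $U_\beta$ or the one containing $U_{-\beta}$, according to the sign of $u_k^{-1}(\beta)$. By \eqref{eq:sign}, it depends only on $a=a(k)$; call it $B_a$. Our morphism thus factors through a morphism
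$$
\iota:\prod_{a=1}^nG_\beta/B_a\longrightarrow Z .
$$
The composite $\pi_{j_a}\circ\iota$ is the $a$-th projection followed by the isomorphism $G_\beta/B_a\simeq G_\beta u_{j_a}B/B$. Hence $\iota$ is a closed embedding.

The image of $\iota$ contains $z_0$ and is fixed pointwise by $T_\beta$, so it lies in $Y_\beta$. The variety $Y_\beta$ is smooth and connected, with tangent space $(T_{z_0}Z)^{T_\beta}$ at $z_0$. The only real roots proportional to $\beta$ are $\pm\beta$, so this space has dimension $n$. Therefore the image of $\iota$ is $Y_\beta$.
\end{proof}

We define $C_j\simeq\PP^1$ to be the factor of $Y_{\beta_j}$ that passes through $z_0$ and is indexed by $j$. It consists of the galleries
$$
c_k=gu_kB\quad(j\leq k<j^+),\qquad c_k=u_kB\quad\text{otherwise},
$$
with $g\in G_{\beta_j}$. For reduced words, these curves and their degrees were found by Brion and Kannan \cite[Lemma 4.1]{BK}. We write $\hgt\gamma$ for the sum of the coefficients of a coroot $\gamma$ in the simple coroots.

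\begin{proposition}\label{prop:curves}\
\begin{enumerate}
\item The degree of $\pi_k^*\LL(\lambda)$ on $C_j$ is $\langle\lambda,\gamma_{j,k}\rangle$ if $j\leq k<j^+$, and $0$ otherwise. In particular, $\LL_\mm\cdot C_j=\ell_j(\mm)$.
\item We have $-K_Z\cdot C_j=1+\hgt\gamma_{j,j^+-1}\geq2$.
\item Every irreducible $T$-stable curve $\Gamma$ through $z_0$ lies in some $Y_\beta$. There are integers $e_j\geq0$ such that
$$
[\Gamma]=\sum_{j\in J_\beta}e_j[C_j]\qquad\text{and}\qquad\mult_{z_0}\Gamma\leq\sum_{j\in J_\beta}e_j .
$$
If only one $e_j$ is nonzero, then $\Gamma=C_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The map $\pi_k$ is constant on $C_j$ unless $j\leq k<j^+$, so assume these inequalities. The curve $C_j$ is $T$-stable, with tangent weight $\beta_j$ at $z_0$. The bundle $\pi_k^*\LL(\lambda)$ has weight $-u_k\lambda$ at $z_0$ and weight $-s_{\beta_j}u_k\lambda$ at the other fixed point of $C_j$. The difference of these weights is the degree times $\beta_j$. So the degree is $-\langle u_k\lambda,\beta_j^\vee\rangle$, which equals $\langle\lambda,\gamma_{j,k}\rangle$ by \eqref{eq:gamma}.

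(2) By (1) and the description of the relative tangent bundles,
$$
-K_Z\cdot C_j=\sum_{j\leq k<j^+}\langle\alpha_{i_k},\gamma_{j,k}\rangle .
$$
The term $k=j$ equals $2$. For $k>j$ we have $\gamma_{j,k}-\gamma_{j,k-1}=\langle\alpha_{i_k},\gamma_{j,k}\rangle\alpha_{i_k}^\vee$, so the $k$-th term is $\hgt\gamma_{j,k}-\hgt\gamma_{j,k-1}$. The sum is therefore $1+\hgt\gamma_{j,j^+-1}$. The coroot $\gamma_{j,j^+-1}$ is positive by the definition of $j^+$.

(3) Let $S$ be the identity component of the kernel of the action of $T$ on $\Gamma$. It has codimension at most one in $T$. Since $\Gamma\subset Z^S$, the space $(T_{z_0}Z)^S$ is nonzero. Hence one of the weights $\beta=\beta_k$ is trivial on $S$. It follows that $S=T_\beta$ and $\Gamma\subset Y_\beta$.

Let $e_j$ be the degree of the projection of $\Gamma$ to the factor of $Y_\beta$ indexed by $j$. The formula for $[\Gamma]$ and the last assertion are then clear. Choose $j$ with $e_j>0$. The fiber through $z_0$ of the $j$-th projection is a divisor of $Y_\beta$ which does not contain $\Gamma$. Its intersection number with $\Gamma$ is $e_j$, so $\mult_{z_0}\Gamma\leq e_j$.
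\end{proof}

\begin{example}\label{ex:wiring}
Let $G=SL_n$. Draw $n$ wires from left to right, so that the $k$-th crossing exchanges the wires in positions $i_k$ and $i_k+1$. Give area $m_k$ to the region whose left corner is the $k$-th crossing. Now follow the two wires that meet at the $j$-th crossing. They meet next at the crossing $j^+$, or else reach the right edge. If $j\leq k<j^+$ and they are in positions $a<b$ just after the $k$-th crossing, then $\gamma_{j,k}=\alpha_a^\vee+\cdots+\alpha_{b-1}^\vee$. Hence $\ell_j(\mm)$ is the area of the bigon, possibly open to the right, enclosed by these two wires.
\end{example}

\begin{example}\label{ex:SL3}
Let $G=SL_3$. For $\ii=(1,2,1,1,2)$, the numbers $\ell_1,\ldots,\ell_5$ are
$$
m_1+m_2+m_4,\quad m_2+m_3,\quad m_3,\quad m_4+m_5,\quad m_5 .
$$
So $\kappa(\mm)=\min\{m_1+m_2+m_4,\,m_3,\,m_5\}$. Without the truncation at $j^+$, the third number would be $m_3-m_4-m_5$.

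For $\ii=(1,2,2)$, a point of $Z$ consists of a point $p$ on a fixed line $l_0\subset\PP^2$ and two lines $l,l'$ through $p$. We have $\LL_1\cdot C_1=1$ and $\LL_3\cdot C_1=0$. Along an irreducible curve of class $[C_1]$, the point $p$ moves while $l'$ is constant, which forces $l'=l_0$. So no such curve passes through a general point, although $z_0\in C_1$.
\end{example}

\begin{remark}\label{rem:images}
Let $Q_0=B$, and let $Q_1,\ldots,Q_n$ be standard parabolic subgroups of finite type. For $1\leq a\leq n$, let $X_a\subset G/Q_a$ be a Schubert variety that is stable under $Q_{a-1}$. With $g_0=1$, form the twisted product
$$
X=\{(g_1Q_1,\ldots,g_nQ_n):g_{a-1}^{-1}g_aQ_a\in X_a\text{ for all }a\}.
$$
Take reduced words for the minimal coset representatives that index the $X_a$, and let $\ii$ be their concatenation. The natural map $Z_\ii\to X$ is birational, by induction on $n$. The variety $X$ is smooth when all the $X_a$ are. So Theorem~\ref{thm:main} applies to every such tower of smooth Schubert varieties, for instance to all flag Bott-Samelson varieties \cite{FLS}. Perrin's varieties are birational images in the same way; see \cite[Section 3.1]{BS}.
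\end{remark}

\section{Upper bound}\label{sec:upper}

In this section, we prove Theorem~\ref{thm:upper}. The main step is to move a curve from $z_0$ to a general point. By Example~\ref{ex:SL3}, this cannot be done for every $C_j$.

\begin{lemma}\label{lem:rigid}
Suppose that $\mm\in\RR^r_{>0}$ and that $\ell_j(\mm)<\ell_k(\mm)$ for all $k\neq j$. Then $C_j$ is the only effective $1$-cycle of class $[C_j]$ whose support contains $z_0$.
\end{lemma}

\begin{proof}
Let $M$ be the set of these cycles. It is a closed $T$-stable subset of the Chow variety of $Z$. Embed $Z$ equivariantly in a projective space. Chow forms then embed $M$ equivariantly in the projective space of a finite-dimensional $T$-module.

Consider a $T$-fixed cycle in $M$. Its components are $T$-stable, because $T$ is connected. One of them, say $\Gamma$, contains $z_0$. Since $\LL_\mm$ is ample, Proposition~\ref{prop:curves} gives
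$$
\ell_j(\mm)\geq\LL_\mm\cdot\Gamma=\sum_ke_k\,\ell_k(\mm),
$$
where the $e_k$ are nonnegative integers, not all zero. The hypothesis forces $e_j=1$ and $e_k=0$ for $k\neq j$. So $\Gamma=C_j$. This component accounts for the whole degree of the cycle, and so the cycle is $C_j$.

Thus $M$ has exactly one $T$-fixed point. But in the projective space of a $T$-module, the orbit closure of a non-fixed point contains two distinct fixed points, namely its limits at $0$ and at $\infty$ under a general one-parameter subgroup. Hence $M=\{C_j\}$.
\end{proof}

\begin{proposition}\label{prop:cover}
Under the hypotheses of Lemma~\ref{lem:rigid}, a general point of $Z$ lies on a rational curve of class $[C_j]$, and $-K_Z\cdot C_j=2$.
\end{proposition}

\begin{proof}
Choose an isomorphism $f:\PP^1\to C_j$ with $f(0)=z_0$. Let $H$ be an irreducible component of $\mathrm{Hom}(\PP^1,Z)$ of largest dimension among those containing $f$. The standard deformation estimate \cite[Theorem II.1.2]{Kol} and Proposition~\ref{prop:curves}(2) give
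\begin{equation}\label{eq:dim}
\dim H\geq\chi(\PP^1,f^*T_Z)=-K_Z\cdot C_j+r\geq r+2 .
\end{equation}
Consider the evaluation map $ev:H\to Z$, $g\mapsto g(0)$. If $g\in ev^{-1}(z_0)$, the cycle $g_*[\PP^1]$ has class $[C_j]$ and passes through $z_0$. By Lemma~\ref{lem:rigid}, it equals $C_j$. Hence $g=f\circ\tau$ for an automorphism $\tau$ of $\PP^1$ fixing $0$.

The fiber $ev^{-1}(z_0)$ is therefore nonempty and of dimension at most $2$. By the theorem on the dimension of fibers,
$$
r\geq\dim\overline{ev(H)}\geq\dim H-2 .
$$
Comparing with \eqref{eq:dim}, we see that $ev$ is dominant and that $-K_Z\cdot C_j=2$. Finally, $\LL_j\cdot C_j=1$, so each $g\in H$ is birational onto its image. This image is then a rational curve of class $[C_j]$.
\end{proof}

To pass to the Gromov width, we recall the notion of a minimal curve on a smooth projective variety $X$; see \cite[II.2 and IV.2]{Kol}. A family of rational curves is an irreducible component $\mathcal K$ of the normalized space of rational curves on $X$. Let $\mathcal K_x$ denote the set of its members through $x$. The family is \emph{minimal} if $\mathcal K_x$ is nonempty and projective for general $x$. Its members are then called \emph{minimal curves}.

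The next theorem rests on Gromov's method and on the argument of Koll\'ar and Ruan for the nonvanishing of a Gromov-Witten invariant.

\begin{theorem}[{\cite[Theorem 1.1]{BC2}}]\label{thm:BC}
Let $X$ be a smooth complex projective variety with a K\"ahler form $\omega$. Then $w_G(X,\omega)\leq\omega([C])$ for every minimal curve $C$ of $X$.
\end{theorem}

We also need a standard fact, which is \cite[Theorem IV.2.4]{Kol} for integral classes.

\begin{lemma}\label{lem:minimal}
Let $(X,\omega)$ be as in Theorem~\ref{thm:BC}. If a very general point of $X$ lies on a rational curve of area at most $a$, then $X$ has a minimal curve of area at most $a$.
\end{lemma}

\begin{proof}
There are countably many families of rational curves. So we can choose a point $x$ which lies on a rational curve of area at most $a$, and on no member of a non-dominant family. Curves of bounded area have bounded degree, so they lie in finitely many homology classes. Hence there is a rational curve $C$ through $x$ of least area. Let $\mathcal K$ be a family containing it. This family is dominant.

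In the closure of the image of $\mathcal K$ in the Chow variety, the reducible or non-reduced cycles form a closed subset. Their supports sweep out a closed subset $N\subset X$. Each component of such a cycle is a rational curve of area less than $\omega([C])$, so $x\notin N$. For $y$ outside the proper closed subset $N$, the space $\mathcal K_y$ is projective. Thus $\mathcal K$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
(1) The linear form $\ell_j$ is $m_j$ plus a combination of $m_{j+1},\ldots,m_r$. So $\ell_1,\ldots,\ell_r$ are pairwise distinct linear forms. Hence $\mm$ is the limit of a sequence of points of $\RR^r_{>0}$ at each of which they take pairwise distinct values. After passing to a subsequence, the minimum is always attained at the same index $j$. By continuity, $\ell_j(\mm)=\kappa(\mm)$. Now apply Proposition~\ref{prop:cover} to any term of the subsequence.

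(2) Take the curves given by (1) through points at which $\varphi$ is a local isomorphism. Their images are rational curves of area $\kappa(\mm)$, and they pass through a general point of $X$. We conclude by Lemma~\ref{lem:minimal} and Theorem~\ref{thm:BC}.
\end{proof}

\section{Lower bound}\label{sec:lower}

In this section, we prove Theorem~\ref{thm:lower} and then deduce Corollary~\ref{cor:Seshadri} and Theorem~\ref{thm:main}.

\subsection{}
We begin with three general facts. Let $X$ be a smooth projective variety and $\xi\in N^1(X)_\RR$ a nef class. Let $\sigma:\widetilde X\to X$ be the blow-up of a point $x$, with exceptional divisor $E$. Recall that $\varepsilon(X,\xi,x)$ is the largest $t\geq0$ such that $\sigma^*\xi-tE$ is nef \cite[Section 5.1]{Laz}.

\begin{theorem}[{McDuff-Polterovich \cite[Corollary 2.1.D]{MP}}]\label{thm:MP}
Let $\omega$ be a K\"ahler form on $X$ whose class lies in $N^1(X)_\RR$. Then $w_G(X,\omega)\geq\varepsilon(X,[\omega],x)$ for all $x\in X$.
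\end{theorem}

For this formulation, see also \cite[Theorem 5.1.22]{Laz} and \cite[Section 1]{Ito}. We apply it only to rational varieties. For these $H^2(X,\RR)=N^1(X)_\RR$, so every K\"ahler form is allowed.

The second fact is the usual semicontinuity of Seshadri constants, which we need for real nef classes.

\begin{lemma}\label{lem:semicont}
Let $x_0\in X$. Then $\varepsilon(X,\xi,x)\geq\varepsilon(X,\xi,x_0)$ for very general $x\in X$.
\end{lemma}

\begin{proof}
Put $t=\varepsilon(X,\xi,x_0)$. On the blow-up of $x_0$, the nef class $\sigma^*\xi-tE$ is a limit of ample rational classes $\sigma^*\xi_n-t_nE$. The blow-ups of the points of $X$ form a smooth projective family, obtained by blowing up the diagonal of $X\times X$. Ampleness is an open condition in such a family. Hence $\sigma^*\xi_n-t_nE$ is ample on the blow-up of $x$ for all $x$ in a dense open set $V_n$. For $x\in\bigcap_nV_n$, the limit $\sigma^*\xi-tE$ is nef.
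\end{proof}

Finally, let $\varphi:Y\to Y'$ be a birational morphism of projective varieties, and $\xi$ a nef class on $Y'$. Suppose that $\varphi$ is an isomorphism over a neighbourhood of $\varphi(y)$. Strict transform gives a bijection between the irreducible curves through $\varphi(y)$ and those through $y$. It preserves degrees and the multiplicities at these points, so
\begin{equation}\label{eq:birational}
\varepsilon(Y',\xi,\varphi(y))=\varepsilon(Y,\varphi^*\xi,y).
\end{equation}

\subsection{}
We test nefness on the $T$-stable curves of the blow-up of $z_0$. This was done for toric varieties in \cite{HMP} and for reduced words in \cite{BHK}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(1) Write $\kappa=\kappa(\mm)\geq0$. The curves $C_j$ pass through $z_0$, so $\varepsilon(Z,\LL_\mm,z_0)\leq\kappa$. For the reverse inequality, let $\sigma:\widetilde Z\to Z$ be the blow-up of $z_0$. We show that $D=\sigma^*\LL_\mm-\kappa E$ is nef.

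The action of $T$ lifts to $\widetilde Z$. Given a curve on $\widetilde Z$, apply Borel's fixed point theorem to the closure of its $T$-orbit in the Chow variety. It shows that the curve is numerically equivalent to an effective cycle with $T$-stable components. So it suffices to check that $D\cdot\widetilde\Gamma\geq0$ for every irreducible $T$-stable curve $\widetilde\Gamma\subset\widetilde Z$.

This is clear if $\widetilde\Gamma\subset E$, since $-E|_E$ is ample. It is also clear if $\widetilde\Gamma\cap E=\emptyset$, since $\LL_\mm$ is nef. Otherwise, $\widetilde\Gamma$ is the strict transform of a $T$-stable curve $\Gamma$ through $z_0$. Proposition~\ref{prop:curves} then gives
$$
D\cdot\widetilde\Gamma=\LL_\mm\cdot\Gamma-\kappa\mult_{z_0}\Gamma\geq\sum_je_j\big(\ell_j(\mm)-\kappa\big)\geq0 .
$$
Thus $\varepsilon(Z,\LL_\mm,z_0)=\kappa$. The assertion on very general points follows from Lemma~\ref{lem:semicont}.

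(2) By (1) and \eqref{eq:birational}, we have $\varepsilon(X,[\omega],x)\geq\kappa$ for very general $x\in X$. Apply Theorem~\ref{thm:MP}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Seshadri}]
Let $z\in Z$ be very general. Theorem~\ref{thm:lower}(1) gives $\varepsilon(Z,\LL_\mm,z)\geq\kappa(\mm)$. By Theorem~\ref{thm:upper}(1), a curve of degree $\kappa(\mm)$ passes through $z$, so equality holds. Now use \eqref{eq:birational}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:lower}(2) and~\ref{thm:upper}(2) give
$$
\kappa(\mm)\leq w_G(X,\omega)\leq\min\{\omega([C]):C\text{ minimal curve of }X\}\leq\kappa(\mm).
$$
So all these numbers are equal.
\end{proof}

The structure of an iterated $\PP^1$-bundle does not by itself imply that the width is the least area of a minimal curve.

\begin{example}\label{ex:tower}
Let $f_0,f_1,f_2$ be general forms of bidegree $(2,2)$ on $\PP^1\times\PP^1$. Let $X\subset\PP^1\times\PP^1\times\PP^2$ be the hypersurface $f_0y_0+f_1y_1+f_2y_2=0$. The $f_i$ have no common zero, so $X$ is a $\PP^1$-bundle over $\PP^1\times\PP^1$. Let $h_1,h_2,h_3$ be the hyperplane classes, and let $\omega_t$ be a K\"ahler form of class $t(h_1+h_2)+h_3$, where $t>0$.

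The general fiber of $X\to\PP^2$ is an elliptic curve. Hence every minimal curve has area at least $1$. On the other hand, $\int_X\omega_t^3=12t+6t^2$. Comparing volumes gives $w_G(X,\omega_t)\leq(12t+6t^2)^{1/3}$, which tends to $0$ with $t$.
\end{example}

\section{Gromov widths of brick manifolds and of Richardson varieties}\label{sec:brick}

\subsection{}
In this subsection, $G$ is again any Kac-Moody group, and $\ii$ is a non-reduced word. The image of $\pi_r$ is a Schubert variety $\overline{B\delta B/B}$, where $\delta\in W$ is the Demazure product of $\ii$. Following Escobar \cite{Esc}, we call
$$
F_\ii=\pi_r^{-1}(\delta B)
$$
the \emph{brick manifold} of $\ii$. A unipotent subgroup $U_\delta\subset B$ acts simply transitively on the cell $B\delta B/B$. The action map is therefore an open immersion
\begin{equation}\label{eq:product}
U_\delta\times F_\ii\hookrightarrow Z .
\end{equation}
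It follows that $F_\ii$ is a smooth irreducible projective variety. Its dimension is $r$ minus the length of $\delta$, which is positive because $\ii$ is not reduced. For the same reason, $j^+\leq r$ for some $j$, and we may put
$$
\kappa_0(\mm)=\min\{\ell_j(\mm):j^+\leq r\}.
$$
In the setting of Example~\ref{ex:wiring}, this is the least area of a closed bigon.

\begin{theorem}\label{thm:brick}
Let $\psi:F_\ii\to X$ be a birational morphism onto a projective variety. Let $\xi$ be a nef class on $X$ such that $\psi^*\xi=\LL_\mm|_{F_\ii}$ for some $\mm\in\RR^r_{\geq0}$. Then $\varepsilon(X,\xi,x)=\kappa_0(\mm)$ for very general $x\in X$. If $X$ is smooth and $\xi$ is the class of a K\"ahler form $\omega$, then
$$
w_G(X,\omega)=\kappa_0(\mm)=\min\{\omega([C]):C\text{ minimal curve of }X\}.
$$
\end{theorem}

\begin{proof}
Write $\kappa_0=\kappa_0(\mm)$ and $\rho=\sum_i\varpi_i$. Let $A$ be the class of $\pi_r^*\LL(\rho)$. It is nef, and a curve has degree zero for $A$ if and only if $\pi_r$ contracts it. By Proposition~\ref{prop:curves}(1),
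$$
A\cdot C_j=0\quad\text{if }j^+\leq r,\qquad A\cdot C_j=\hgt\gamma_{j,r}\geq1\quad\text{if }j^+=r+1 .
$$
Choose $N>\kappa_0$. By Lemma~\ref{lem:nef}, we have $\LL_\mm+NA=\LL_{\mm'}$ with $\mm'\in\RR^r_{\geq0}$. Then $\kappa(\mm')=\kappa_0$, and this minimum is attained only at indices $j$ with $j^+\leq r$.

Apply Theorems~\ref{thm:upper}(1) and~\ref{thm:lower}(1) to $\mm'$. They show that a very general point $z\in Z$ has the following two properties.
\begin{itemize}
\item[(a)] There is a rational curve $C$ through $z$ with $A\cdot C=0$ and $\LL_\mm\cdot C=\kappa_0$.
\item[(b)] We have $\varepsilon(Z,\LL_{\mm'},z)\geq\kappa_0$.
\end{itemize}
Both properties are invariant under the connected group $U_\delta$. By \eqref{eq:product}, they hold at a very general point $z$ of $F_\ii$.

For such a point, the curve in (a) lies in $F_\ii$. The classes $\LL_{\mm'}$ and $\LL_\mm$ agree on $F_\ii$, and every curve in $F_\ii$ is a curve in $Z$. Hence
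$$
\kappa_0\geq\varepsilon(F_\ii,\LL_\mm|_{F_\ii},z)\geq\varepsilon(Z,\LL_{\mm'},z)\geq\kappa_0 .
$$
The first assertion now follows from \eqref{eq:birational}.

Suppose that $X$ is smooth and $\xi=[\omega]$. Theorem~\ref{thm:MP} gives $w_G(X,\omega)\geq\kappa_0$. The images of the curves in (a) are rational curves of area $\kappa_0$ through very general points of $X$. Lemma~\ref{lem:minimal} and Theorem~\ref{thm:BC} give the remaining inequalities.
\end{proof}

\begin{remark}
Theorem~\ref{thm:brick} concerns the classes that are restrictions of nef classes of $Z_\ii$. We do not claim that these include every K\"ahler class of a brick manifold.
\end{remark}

\subsection{}
Now let $G$ be semisimple, and let $w_0$ be the longest element of $W$. For $v\leq w$, the Richardson variety $R_{v,w}$ is nonempty and irreducible. Its dimension is the difference of the lengths of $w$ and $v$, and
$$
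R_{v,w}^\circ=BwB/B\cap B^-vB/B
$$
is a dense open subset of it; see \cite[Section 1.3]{Bri}. It is known that brick manifolds resolve Richardson varieties \cite{Esc}. We recall the construction in the course of the proof.

\begin{proof}[Proof of Theorem~\ref{thm:Richardson}]
Put $y=v^{-1}w_0$. Let $(i_1,\ldots,i_p)$ be a reduced word for $w$ and $(i_{p+1},\ldots,i_r)$ a reduced word for $y$. Let $\ii$ be their concatenation.

A point $gB$ occurs as the term $c_p$ of a gallery with $c_r=w_0B$ if and only if $g\in\overline{BwB}$ and $g^{-1}\dot w_0\in\overline{ByB}$. The second condition says that
$$
g\in\dot w_0\overline{Bw_0vB}=\overline{B^-vB}.
$$
Thus $\pi_p$ maps $\pi_r^{-1}(w_0B)$ onto $R_{v,w}$. In particular this fiber is nonempty, so $\delta=w_0$ and the fiber is $F_\ii$. It has positive dimension since $v<w$, so $\ii$ is not reduced.

Both halves of $\ii$ are reduced. Hence there is exactly one gallery of $F_\ii$ over each point of $R^\circ_{v,w}$. Since $w$ has minimal length in $wW_P$, the projection $G/B\to G/P$ is injective on $BwB/B$. We thus obtain a birational morphism $\psi:F_\ii\to\Pi_{v,w}$.

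The class $\psi^*[\omega_\lambda]$ is the restriction of $\pi_p^*c_1(\LL(\lambda))$, where we extend $\lambda\mapsto c_1(\LL(\lambda))$ linearly to real weights. The latter class is nef on $Z$, so it equals $\LL_\mm$ for some $\mm\in\RR^r_{\geq0}$. By Theorem~\ref{thm:brick}, it remains to compute $\kappa_0(\mm)$.

No wall is crossed twice within either half of $\ii$. Hence $j^+=r+1$ for $j>p$, and $j^+>p$ for $j\leq p$. As $j$ runs from $1$ to $p$, the coroot $\gamma=\gamma_{j,p}$ runs over the positive coroots with $w(\gamma)<0$. Proposition~\ref{prop:curves}(1) gives $\ell_j(\mm)=\langle\lambda,\gamma\rangle$.

By \eqref{eq:sign} and \eqref{eq:gamma}, the sequence $\gamma_{j,p},\ldots,\gamma_{j,r}$ changes sign at most once. So $j^+\leq r$ if and only if
$$
\gamma_{j,r}=y^{-1}(\gamma)=w_0v(\gamma)
$$
is negative, that is, if and only if $v(\gamma)>0$. Therefore $\kappa_0(\mm)$ is the minimum in the statement.
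\end{proof}

\begin{thebibliography}{HMP}

\bibitem[BHK]{BHK} I.~Biswas, K.~Hanumanthu and S.~S.~Kannan, \emph{On the Seshadri constants of equivariant bundles over Bott-Samelson varieties and wonderful compactifications}, arXiv:2201.04519.

\bibitem[BC1]{BC1} N.~C.~Bonala and S.~Cupit-Foutou, \emph{The Gromov width of Bott-Samelson varieties}, arXiv:2003.07343.

\bibitem[BC2]{BC2} N.~C.~Bonala and S.~Cupit-Foutou, \emph{A note on the Gromov width of toric manifolds}, arXiv:2211.04378.

\bibitem[BS]{BS} N.~C.~Bonala and Y.~Singh, \emph{The Gromov width of generalized Bott-Samelson manifolds}, arXiv:2608.04544.

\bibitem[Bri]{Bri} M.~Brion, \emph{Lectures on the geometry of flag varieties}, in: Topics in cohomological studies of algebraic varieties, Birkh\"auser, 2005.

\bibitem[BK]{BK} M.~Brion and S.~S.~Kannan, \emph{Minimal rational curves on generalized Bott-Samelson varieties}, Compos. Math. \textbf{157} (2021).

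\bibitem[Cas]{Cas} A.~Caviedes Castro, \emph{Upper bound for the Gromov width of coadjoint orbits of compact Lie groups}, J. Lie Theory \textbf{26} (2016).

\bibitem[Esc]{Esc} L.~Escobar, \emph{Brick manifolds and toric varieties of brick polytopes}, Electron. J. Combin. \textbf{23} (2016).

\bibitem[FLP]{FLP} X.~Fang, P.~Littelmann and M.~Pabiniak, \emph{Simplices in Newton-Okounkov bodies and the Gromov width of coadjoint orbits}, Bull. Lond. Math. Soc. \textbf{50} (2018).

\bibitem[FLS]{FLS} N.~Fujita, E.~Lee and D.~Y.~Suh, \emph{Algebraic and geometric properties of flag Bott-Samelson varieties and applications to representations}, Pacific J. Math. \textbf{309} (2020).

\bibitem[H\"ar]{Har} M.~H\"arterich, \emph{The $T$-equivariant cohomology of Bott-Samelson varieties}, arXiv:math/0412337.

\bibitem[HMP]{HMP} M.~Hering, M.~Musta\c t\u a and S.~Payne, \emph{Positivity properties of toric vector bundles}, Ann. Inst. Fourier \textbf{60} (2010).

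\bibitem[HLS]{HLS} T.~Hwang, E.~Lee and D.~Y.~Suh, \emph{The Gromov width of generalized Bott manifolds}, Int. Math. Res. Not. (2021).

\bibitem[Ito]{Ito} A.~Ito, \emph{Seshadri constants and Gromov widths of toric varieties associated with generalized permutohedra}, arXiv:2606.06816.

\bibitem[KLS]{KLS} A.~Knutson, T.~Lam and D.~Speyer, \emph{Projections of Richardson varieties}, J. Reine Angew. Math. \textbf{687} (2014).

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Kum]{Kum} S.~Kumar, \emph{Kac-Moody groups, their flag varieties and representation theory}, Progr. Math. 204, Birkh\"auser, 2002.

\bibitem[LT]{LT} N.~Lauritzen and J.~F.~Thomsen, \emph{Line bundles on Bott-Samelson varieties}, J. Algebraic Geom. \textbf{13} (2004).

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[MP]{MP} D.~McDuff and L.~Polterovich, \emph{Symplectic packings and algebraic geometry}, Invent. Math. \textbf{115} (1994).

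\bibitem[Per]{Per} N.~Perrin, \emph{Small resolutions of minuscule Schubert varieties}, Compos. Math. \textbf{143} (2007).

\end{thebibliography}

\end{document}
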